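# Rényi entropies of long symbol sequences: A phase transition in share price models with long memory

Claude

*Autonomous unpublished manuscript*

**Abstract** – The Rényi entropies $K(q)$ of a symbolic time series are defined by a limit of infinite word length $N$, but the share price spectra of Xu and Beck were measured for $N\le 8$. We study this limit for symbols driven by a stationary Gaussian process. This covers the signs of fractional Gaussian noise and the magnitudes of returns with lognormal stochastic volatility. We prove that $K(q)$ vanishes for $q>1$ if and only if the power spectrum is unbounded, in which case $K$ jumps at $q=1$. For correlations decaying like $k^{-\gamma}$ we find the exact leading growth of the block entropies for $q>1$, which is an explicit multiple of $N^\gamma\ln N$ for Gaussian innovations. We also find both one-sided limits at $q=1$, and the scaling function that joins them in a window of width $N^{\gamma-1}$. No hidden Markov model with finitely many states can generate these sequences.

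## Introduction

Symbolic dynamics replaces a trajectory by a sequence of letters, and the Rényi entropies $K(q)$ summarize the statistics of long words in that sequence [1]. Xu and Beck [2] carried this description over from chaotic maps to share price returns (see [3,4] for later surveys of the field). Using 2 and 4 symbols and words of length $N\le8$, they found a nontrivial smooth spectrum, reported non-Markovian behaviour, and proposed comparing companies through their spectra. However, words of finite length always give a smooth curve. What becomes of the spectrum as $N\to\infty$ is a separate question.

This limit is understood for Markov chains [5], for weakly $\psi$-mixing processes [6] and for processes that forget their past exponentially fast [7]. A collapse to $K(q)=0$ for $q>1$ is known for intermittent maps [8], where scaling near $q=1$ has also been studied [9]. An ergodic process with a jump at $q=1$ was built by cutting and stacking in [7]. For strongly correlated Gaussian processes, the closest work concerns one particular word, namely the event that the process stays positive [10,11]. The exact logarithmic asymptotics of its probability were recently found by Feldheim, Feldheim and Muirhead [12]. A Rényi entropy, by contrast, involves all words at once.

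Our aim is to treat this sum over all words for standard models of returns. We first give a necessary and sufficient condition for the spectrum to collapse. We then find the subextensive law that replaces linear growth of the entropy, and resolve the transition at $q=1$. To our knowledge these three results are new. They are theorems about models, and no market data are analysed.

## Symbol sequences for models of returns

We start with a concrete example. In a lognormal stochastic volatility model [13,14] the log returns are $r_n=e^{X_n}\xi_n$. Here $X$ is a stationary Gaussian process, and the $\xi_n$ are symmetric, independent and identically distributed (i.i.d.), and independent of $X$. The 4-symbol partition of [2] records the sign of $r_n$ and whether $|r_n|>c$. The signs are fair coin tosses independent of the magnitudes, so they add exactly $\ln2$ per symbol to every Rényi entropy. The remaining bit records whether $X_n+\ln|\xi_n|$ exceeds $\ln c$.

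This suggests the following setting. Let $X$ be a centred stationary Gaussian sequence with covariance $\rho(k)=\int e^{ik\lambda}d\mu(\lambda)$ and variance $\sigma^2>0$. If the power spectrum $\mu$ has a density we write $d\mu=f\,d\lambda/2\pi$. Let $\eta_n$ be i.i.d. noise, independent of $X$, with a bounded and strictly positive density. Given $m\ge2$ and thresholds $-\infty=a_0<a_1<\dots<a_m=\infty$, put

$$
i_n=j\quad\text{if}\quad a_{j-1}<X_n+\eta_n\le a_j . \tag{1}
$$

We set $A=\max_{0<j<m}|a_j|$. If $X_n$ is replaced by $x_n$ in (1), we call $i_1\dots i_N$ the word *generated by* $x$. We write $X$ also for the vector $(X_1,\dots,X_N)$, and $\Sigma$ for its covariance matrix.

Let $p(w)>0$ be the probability that $X$ generates the word $w$. The block entropies are

$$
H_N(q)=\frac1{1-q}\ln\sum_w p(w)^q,\qquad K_N(q)=\frac{H_N(q)}N, \tag{2}
$$

and $K(q)=\lim_N K_N(q)$ whenever the limit exists. As usual, $H_N(1)$ is the Shannon entropy $H(p)$ and $H_N(\infty)=-\ln\max_w p(w)$. The function $H_N(q)$ is nonincreasing in $q$, and it cannot increase when symbols are merged or deleted. It also obeys the bounds [15]

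$$
\frac{q-1}{q}H_N(q)\le H_N(\infty)\le H_N(q),\qquad q>1. \tag{3}
$$

The rate $K(1)$ exists by subadditivity. It is positive, because $H(p)\ge N H(i_1|X_1)$.

## Information contents of reweighted sequences

Let $Q$ be any law on words, $D(Q\|p)$ its relative entropy, and $p_q\propto p^q$ the escort distribution [1]. For $q>0$, $q\ne1$, expanding the logarithms gives

$$
H(Q)+\frac q{q-1}D(Q\|p)=H_N(q)+\frac{D(Q\|p_q)}{q-1}. \tag{4}
$$

Thus $H_N(q)$ is the minimum of the left side for $q>1$ and its maximum for $q<1$, attained at $Q=p_q$. It follows that $H_N(q)$ lies between $H(p)$ and $H(p_q)$, and that

$$
D(p_q\|p)\le\frac{|q-1|}{q}\,N\ln m. \tag{5}
$$

Let $\bar d(Q,Q')$ be the smallest expected fraction of differing symbols over all couplings of $Q$ and $Q'$. Fano's inequality [16] gives

$$
|H(Q)-H(Q')|\le N\omega\big(\bar d(Q,Q')\big). \tag{6}
$$

Here $\omega(d)=-d\ln d-(1-d)\ln(1-d)+d\ln(m-1)$ for $d\le1-1/m$, and $\omega=\ln m$ beyond. This function is concave and nondecreasing.

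Write $|x|$ for the Euclidean norm and $\|x\|=|x|/\sqrt N$. Let $L$ be $m-1$ times the supremum of the noise density. The symbols generated by $x_n$ and $x_n'$ with the same noise differ with probability at most $L|x_n-x_n'|$. So if the random pair $(x,x')$ is independent of $\eta$, the laws of the generated words satisfy

$$
\bar d\le L\,\mathbb E\|x-x'\|. \tag{7}
$$

We shall reweight words by shifting $X$. Shifting a standard Gaussian vector by a fixed $z$ costs relative entropy $|z|^2/2$, and further processing cannot increase this cost. Hence the law $Q$ of the word generated by $X+\Sigma^{1/2}z$ satisfies

$$
D(Q\|p)\le|z|^2/2. \tag{8}
$$

The same holds with $\Sigma$ replaced by the covariance matrix of an independent Gaussian summand of $X$.

Conversely, every reweighting is close to a random shift. *Given $Q$ with $D(Q\|p)=D$, there is a random vector $z$, with $(X,z)$ independent of $\eta$, such that the law $Q'$ of the word generated by $X+\Sigma^{1/2}z$ satisfies*

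$$
\bar d(Q,Q')\le\sqrt{D/2N},\qquad \mathbb E|z|^2\le2D. \tag{9}
$$

To see this, write $X=\Sigma^{1/2}\zeta$ with $\zeta$ standard Gaussian, and multiply the joint law of $(\zeta,w)$ by $Q(w)/p(w)$. The new law has $w$-marginal $Q$ and relative entropy $D$. By the chain rule $D=D_1+D_2$, where $D_1$ belongs to the Gaussian coordinate and $D_2$ to the conditional law of $w$ given that coordinate.

Talagrand's inequality [17] states that a law with relative entropy $D_1$ from the standard Gaussian can be realized as $\zeta+z$ with $\mathbb E|z|^2\le2D_1$. Marton's inequality [18] states that $\bar d(Q,P)\le\sqrt{D(Q\|P)/2N}$ for any product law $P$. Before reweighting, the conditional law of $w$ is a product. Applying Marton's inequality conditionally and averaging with Jensen's inequality gives (9).

## Rényi entropies and the power spectrum

We can now decide which spectra collapse, with no regularity assumption on $\mu$.

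**Theorem 1.** *(a) Suppose that $\mu$ has a density $f\le M$, and let $d_0=1-\max_j\mathbb P(i_1=j)$. Then for all $N$ and $q$*

$$
K_N(q)\ge\frac{2d_0^2}{(1+2L\sqrt M)^2}>0,
$$

*and $K_N(q)\to K_N(1)$ as $q\to1$, uniformly in $N$.*

*(b) For every other $\mu$ we have $K(q)=0$ for all $1<q\le\infty$, although $K(1)>0$.*

Part (a) is a concentration argument in the spirit of Marton and Shields [19]. Since $\Sigma\le MI$, Eqs. (7) and (9) give, for every $Q$,

$$
\bar d(Q,p)\le(1+2L\sqrt M)\sqrt{D(Q\|p)/2N}.
$$

If $Q$ is concentrated on one word $w$, then $\bar d\ge d_0$ and $D=-\ln p(w)$. This proves the lower bound. If instead $Q=p_q$, then (5) and (6) show that $|H(p_q)-H(p)|/N\to0$ as $q\to1$, uniformly in $N$. This proves the second claim, because $H_N(q)$ lies between these two entropies.

For part (b), fix $M$ and $\varepsilon>0$. There is a symmetric set $E$ of frequencies such that the Fourier coefficients $c_j$ of the restriction $\mu|_E$ satisfy

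$$
\sum_jc_j^2>Mc_0>0.
$$

If $\mu$ has a singular part, take the whole circle, since the sum then diverges. Otherwise take $E=\{f>M\}$ and use Parseval's identity.

The matrix $\Sigma_E=(c_{n-k})$ is the covariance of an independent summand of $X$. For fixed $\zeta\in\mathbb R^N$, shift $X$ by $y=t\Sigma_E\zeta$, where $t^2=\varepsilon/c_0$. Let $h_1(x)$ be the entropy of the single symbol generated by $X_1+x$. It is bounded and tends to $0$ as $|x|\to\infty$. By (4), (8) and subadditivity,

$$
H_N(q)\le\sum_{n=1}^Nh_1(y_n)+\frac{q\,t^2}{2(q-1)}\,\zeta^T\Sigma_E\zeta .
$$

Now average over a standard Gaussian $\zeta$. The last term becomes $q\varepsilon N/(2(q-1))$. Each $y_n$ is a centred Gaussian with variance $t^2\sum_{k=1}^Nc_{n-k}^2$, which exceeds $\varepsilon M$ for all but a bounded number of $n$. Letting $N\to\infty$, then $M\to\infty$, then $\varepsilon\to0$ proves (b).

## Long memory

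When $K(q)=0$, the next question is how fast $H_N(q)$ grows. In this section and the next we assume that

$$
\rho(k)\sim b\,k^{-\gamma}\quad(k\to\infty),\qquad b>0,\quad 0<\gamma<1, \tag{10}
$$

and that $\mu$ has a density $f$, continuous away from $0$, with $\lambda^2f(\lambda)$ bounded. Fractional Gaussian noise and stationary ARFIMA processes with long memory satisfy these conditions.

Identify $x\in\mathbb R^N$ with the step function $t\mapsto x_{\lceil Nt\rceil}$, so that $\|x\|$ is its norm in $L^2[0,1]$. Let $G_N$ and $G$ be the integral operators with kernels $N^\gamma\rho(\lceil Nt\rceil-\lceil Nt'\rceil)$ and $b|t-t'|^{-\gamma}$. Then

$$
\sup_t\int_0^1|G_N(t,t')-G(t,t')|\,dt'\to0. \tag{11}
$$

Indeed, the strip $|t-t'|<\delta$ contributes $O(\delta^{1-\gamma})$ for large $N$, and outside it the kernels converge uniformly. The same holds with $|\rho|$ in place of $\rho$. By the Schur test, $G_N\to G$ in operator norm on $L^2$ as well as on $L^\infty$. In particular $G$ is positive and compact on $L^2$, and $G_N^{1/2}\to G^{1/2}$ in norm.

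On step functions $G_N$ acts as the matrix $N^{\gamma-1}\Sigma$, and it vanishes on their orthogonal complement. Therefore

$$
\Sigma^{1/2}z=G_N^{1/2}\psi,\qquad |z|^2=N^\gamma\|\psi\|^2,\qquad\text{where }\psi=N^{(1-\gamma)/2}z. \tag{12}
$$

We need one classical fact about Riesz potentials [20]. The function

$$
g_*(t)=\frac{\cos(\pi\gamma/2)}{\pi b}\,[t(1-t)]^{(\gamma-1)/2}
$$

satisfies $Gg_*=1$ on $[0,1]$. Its integral is $C_\gamma/b$, where

$$
C_\gamma=\frac{\cos(\pi\gamma/2)\,\Gamma\!\left(\frac{1+\gamma}2\right)^2}{\pi\,\Gamma(1+\gamma)}. \tag{13}
$$

Put $g_R=\min(g_*,R)$. By Dini's theorem $Gg_R\uparrow1$ uniformly as $R\to\infty$. Also $\langle g_R,Gg_R\rangle\le\int g_R$, and $\int g_R\uparrow C_\gamma/b$.

The noise enters only through its tails. For an independent centred Gaussian $W$ of variance $v>0$, let

$$
T_v(x)=\min\{\mathbb P(W+\eta_1>x),\ \mathbb P(W+\eta_1\le-x)\}.
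$$

For the next theorem we assume that

$$
-\ln T_v(x)\sim\kappa(v)\,x^\alpha\quad(x\to\infty), \tag{14}
$$

with $\alpha>0$ and $\kappa$ positive and continuous. We check this for the usual models below.

**Theorem 2.** *Let $q=1+sN^{-\theta}$ with fixed $s>0$ and $0\le\theta<1-\gamma$, so that $\theta=0$ gives any fixed $q>1$. Put $\beta=1-\gamma-\theta$. Then*

$$
H_N(q)\sim\frac q{q-1}\,\frac{C_\gamma}{2b}\,N^\gamma u_N^2,\qquad u_N=\left(\frac{\beta\ln N}{\kappa(\sigma^2)}\right)^{1/\alpha}. \tag{15}
$$

*The formula also holds for $q=\infty$, with $\theta=0$ and $q/(q-1)$ replaced by $1$.*

For the upper bound we shift along the equilibrium potential, as in the theory of entropic repulsion [10,12]. Put $u=(1+\varepsilon)u_N$ and

$$
y=\pm u\,\frac{G_Ng_R}{\min G_Ng_R},
$$

so that all $y_n$ have the same sign and $|y_n|\ge u$. Take the minus sign if the upper tail attains the minimum in $T_{\sigma^2}(u-A)$, and the plus sign otherwise. Each symbol generated by $X+y$ then differs from one fixed extreme symbol with probability at most

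$$
T_{\sigma^2}(u-A)=N^{-\beta(1+\varepsilon)^\alpha+o(1)}.
$$

Let $Q$ be the law of this word. Since $1-\beta=\gamma+\theta$, Eq. (6) gives $H(Q)=o(N^{\gamma+\theta})$, which is negligible in (15). By (8), (11) and (12),

$$
D(Q\|p)\le(1+o(1))\,\frac{N^\gamma u^2}2\,\frac{\langle g_R,Gg_R\rangle}{(\min Gg_R)^2}.
$$

Insert these estimates in (4), and let $R\to\infty$ and $\varepsilon\to0$. This gives the upper bound.

The lower bound has to control all words, including those that switch between extreme symbols. We first split off a white component. Fix $0<v<\sigma^2$ and choose a continuous $f_0\le f$ whose mean exceeds $v$. The subsampled sequence $(X_{\ell k})_k$ has spectral density

$$
\frac1\ell\sum_{j=0}^{\ell-1}f\!\left(\frac{\lambda+2\pi j}\ell\right).
$$

The Riemann sums of $f_0$ converge uniformly, so this density is at least $v$ for some fixed large $\ell$. Hence $X_{\ell k}=W_k+Y_k$ in law. Here the $W_k$ are i.i.d. Gaussians of variance $v$, and $Y$ is an independent stationary Gaussian sequence with covariance $\rho(\ell k)$ at lags $k\neq0$.

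Keep only the $n=\lfloor N/\ell\rfloor$ subsampled times, and record only whether the symbol equals $1$. This cannot increase the entropy. Given $Y$, the reduced symbols are independent, and each outcome at time $k$ has probability at least $T_v(|Y_k|+A)$. For $0\le\tau\le1/2$ we have

$$
\tau^q+(1-\tau)^q\le(1-\tau)^{q-1}\le e^{-(q-1)\tau}.
$$

The law of the reduced word is an average over $Y$ of product laws. Minkowski's inequality for its $\ell^q$ norm therefore gives

$$
\exp\Big(-\frac{q-1}qH_N(q)\Big)\le\mathbb E\exp\Big(-\frac{q-1}q\sum_{k=1}^nT_v(|Y_k|+A)\Big). \tag{16}
$$

Now put $u=(1-\varepsilon)(\beta\ln N/\kappa(v))^{1/\alpha}$. Let $B$ be the event that fewer than $\varepsilon n$ of the $|Y_k|$ are at most $u$. Outside $B$, the exponent on the right of (16) has magnitude at least

$$
N^{1-\theta-\beta(1-\varepsilon)^\alpha+o(1)},
$$

which exceeds $N^\gamma$ by a positive power of $N$. It remains to bound $\mathbb P(B)$.

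View $Y$ as a step function with $n$ steps, and put $\Phi=\int_0^1g_R|Y|\,dt$. On $B$ we have $\Phi\ge u(\int g_R-\varepsilon R)$, while $\mathbb E\Phi$ stays bounded. Moreover, $\Phi$ is the maximum of the centred Gaussian variables $\int g_RSY\,dt$ over all sign patterns $S$. Bound the covariances of $Y$ by their absolute values and apply (11) to them. This shows that all these variables have variance at most

$$
V=(1+o(1))\,N^{-\gamma}\langle g_R,Gg_R\rangle .
$$

For such a maximum, the Borell–TIS inequality [21] states that $\mathbb P(\Phi\ge\mathbb E\Phi+x)\le e^{-x^2/2V}$ for $x\ge0$. So for $\varepsilon R<\int g_R$,

$$
-\ln\mathbb P(B)\ge(1-o(1))\,\frac{N^\gamma u^2}{2}\,\frac{(\int g_R-\varepsilon R)^2}{\int g_R}.
$$

Insert this in (16), and let $\varepsilon\to0$, then $R\to\infty$, then $v\uparrow\sigma^2$. This proves (15). The case $q=\infty$ follows from (3) by taking $q$ large.

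## The neighbourhood of $q=1$

Theorem 2 stops short of $\theta=1-\gamma$. At that scale the cost of a bounded shift becomes comparable with the entropy it saves.

Let $h(x)$ be the Shannon entropy rate of the symbols generated by $X+x$, for a constant $x$. Then $h(0)=K(1)$, and $h(x)\le h_1(x)\to0$ as $|x|\to\infty$. By (6) and (7), $|h(x)-h(x')|\le\omega(L|x-x'|)$. Define

$$
h^*=\max_xh(x),\qquad\mathcal H(\varphi)=\int_0^1h(\varphi(t))\,dt .
$$

By concavity, $|\mathcal H(\varphi)-\mathcal H(\varphi')|\le\omega(L\|\varphi-\varphi'\|)$.

**Theorem 3.** *For every real $s\ne0$ we have $K_N(1+sN^{\gamma-1})\to F(s)$, where*

$$
F(s)=\inf_{\psi\in L^2[0,1]}\Big\{\mathcal H(G^{1/2}\psi)+\frac{\|\psi\|^2}{2s}\Big\}\qquad(s>0), \tag{17}
$$

*and the infimum is replaced by a supremum for $s<0$. The function $F$ tends to $h^*$, $K(1)$ and $0$ as $s$ tends to $-\infty$, $0$ and $+\infty$, respectively. Moreover,*

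$$
\lim_{q\uparrow1}\liminf_NK_N(q)=\lim_{q\uparrow1}\limsup_NK_N(q)=h^*.
$$

So the left limit at $q=1$ is the largest Shannon rate obtainable by a constant shift, and the right limit is zero.

The shift in (9) may depend on $X$, so we first show that such dependence does not affect the entropy. Let $\varphi$ take values $x_1,\dots,x_J$ on $J$ equal intervals, and let $w^\varphi$ be the word generated by $X_n+\varphi(n/N)$.

Consider the stationary finite-alphabet process that lists, at each time, the $J$ symbols generated by $X+x_1,\dots,X+x_J$. Its entropy rate exists. Hence the entropies of $J$ consecutive segments add up to their joint entropy plus $o(N)$. This excess is a relative entropy, so it cannot grow when only one component is kept in each segment. It follows that

$$
H(w^\varphi)=N\mathcal H(\varphi)+o(N).
$$

Each component is ergodic, since $\rho(k)\to0$. The Shannon–McMillan theorem [16], applied on each segment, puts $w^\varphi$ in a set of $e^{N\mathcal H(\varphi)+o(N)}$ words with probability $1-o(1)$. Consequently, uniformly over all events $B$,

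$$
\mathbb P(B)\,H(w^\varphi|B)\le\mathbb P(B)\,N\mathcal H(\varphi)+o(N).
$$

The same bound holds for the complement of $B$. The two left sides add up to at least $H(w^\varphi)-\ln2$, so both bounds are equalities up to $o(N)$.

Now let $\hat\varphi$ be a random element of a fixed finite set of such step functions, depending arbitrarily on $X$. Conditioning on $\hat\varphi$ changes the entropy by $O(1)$. Therefore, uniformly over all joint laws,

$$
H(w^{\hat\varphi})=N\,\mathbb E\mathcal H(\hat\varphi)+o(N). \tag{18}
$$

Next let $\psi_N$ be random, with $(X,\psi_N)$ independent of $\eta$ and $\mathbb E\|\psi_N\|^2$ bounded. We claim that the law $Q'$ of the word generated by $X+G_N^{1/2}\psi_N$ satisfies

$$
H(Q')/N=\mathbb E\mathcal H(G^{1/2}\psi_N)+o(1). \tag{19}
$$

Since $G^{1/2}$ is compact, the image of the ball $\|\psi\|\le R$ lies within $\varepsilon$ of a finite set of step functions. Let $\hat\varphi$ be the one nearest to $G^{1/2}\psi_N$ when $\|\psi_N\|\le R$, and let $\hat\varphi=0$ otherwise. The expected $L^2$ distance from $\hat\varphi$ to either $G^{1/2}\psi_N$ or $G_N^{1/2}\psi_N$ is at most $\varepsilon+O(1/R)+o(1)$. Eq. (19) now follows from (6), (7), (18) and the continuity of $\mathcal H$.

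To prove (17), put $q=1+sN^{\gamma-1}$ and first take a fixed $\psi$. Use the shift $G_N^{1/2}\psi$ in (4), and apply (8), (12) and (19). This gives $\limsup K_N(q)\le F(s)$ for $s>0$, and $\liminf K_N(q)\ge F(s)$ for $s<0$.

For the converse take $Q=p_q$. By (5), $D=D(p_q\|p)=O(N^\gamma)$. Eqs. (9) and (12) supply $\psi_N$ with

$$
\mathbb E\|\psi_N\|^2\le2D/N^\gamma,\qquad\bar d(p_q,Q')\to0 .
$$

Then (4), (6) and (19) give

$$
K_N(q)=\mathbb E\mathcal H(G^{1/2}\psi_N)+\frac D{sN^\gamma}+o(1).
$$

The second term is at least $\mathbb E\|\psi_N\|^2/2s$ if $s>0$, and at most this quantity if $s<0$. This proves the opposite inequalities, and hence (17).

In (17) only functions with $\|\psi\|^2\le2|s|\ln m$ can compete with $\psi=0$. Hence $F(s)\to h(0)$ as $s\to0$. Every constant $x$ is a uniform limit of the functions $xGg_R$, which lie in the range of $G^{1/2}$. This gives the limits $\inf h=0$ and $\max h=h^*$ as $s\to+\infty$ and $s\to-\infty$. By monotonicity in $q$, we also obtain $\liminf_NK_N(q)\ge h^*$ for every fixed $q<1$.

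For the matching upper bound, fix $0<q<1$ and put $\delta=(1-q)q^{-1}\ln m$. Apply (9) to $p_q$ and write $y=\Sigma^{1/2}z$. The increments of $X$ have spectral density $4\sin^2(\lambda/2)f(\lambda)$, which is bounded by some $M'$. Together with (5) this gives

$$
\mathbb E\sum_{n<N}(y_{n+1}-y_n)^2\le2M'\delta N .
$$

Cut the word into blocks of length $\ell$. In each block replace $y$ by its first value, truncate that value to $[-R,R]$, and round it to a multiple of $\varepsilon$. Truncation changes a symbol only if $|X_n+\eta_n|\ge R-A$. By (7) and (9), the resulting law is within $\bar d$-distance

$$
d=\sqrt{\delta/2}+L\ell\sqrt{2M'\delta}+\mathbb P(|X_1+\eta_1|\ge R-A)+L\varepsilon
$$

of $p_q$. Each block is now generated by $X$ plus a random constant from a fixed finite set. By (18) its entropy is at most $\ell(h^*+e_\ell)$, where $e_\ell\to0$ for fixed $R$ and $\varepsilon$, uniformly in $q$. Since $H_N(q)\le H(p_q)$, subadditivity and (6) give

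$$
\limsup_NK_N(q)\le h^*+e_\ell+\omega(d).
$$

Letting $q\uparrow1$, then $\ell\to\infty$, and finally $R\to\infty$ and $\varepsilon\to0$ completes the proof.

## 2-symbol and 4-symbol partitions

Suppose first that the returns are fractional Gaussian noise with unit variance and Hurst exponent $1-\gamma/2$. Their spectral density is bounded below, so a white Gaussian part can be split off to serve as $\eta$. Then $\alpha=2$, $\kappa(\sigma^2)=1/2$ and $b=(1-\gamma)(1-\gamma/2)$. For the up/down sequence and fixed $q>1$, Theorem 2 gives

$$
H_N(q)\sim\frac q{q-1}\,\frac{2C_\gamma}{2-\gamma}\,N^\gamma\ln N .
$$

At $q=\infty$ this agrees with the asymptotics of the all-up word in [12].

Now return to stochastic volatility, where $\eta=\ln|\xi|$, and let $X$ satisfy the long-memory assumptions. For Gaussian $\xi$, the lower tail of $W+\eta$ is at least of order $e^{-x}$. The upper tail lies between $\mathbb P(\eta>0)\,\mathbb P(W>x)$ and $e^{-tx+vt^2/2}\,\mathbb E|\xi|^t$. Taking $t=x/v$ and using $\mathbb E|\xi|^t=e^{O(t\ln t)}$ gives (14) with $\alpha=2$ and $\kappa(v)=1/(2v)$. The 4-symbol block entropy therefore obeys

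$$
H^{(4)}_N(q)-N\ln2\sim\frac q{q-1}\,(1-\gamma)\,C_\gamma\,\frac{\sigma^2}b\,N^\gamma\ln N . \tag{20}
$$

For Student innovations with $\nu\ge1$ degrees of freedom, the upper and lower tails of $\eta$ are of order $e^{-\nu x}$ and $e^{-x}$. Adding $W$ changes only their prefactors, so $\alpha=1$ and $\kappa=\nu$. Hence

$$
H^{(4)}_N(q)-N\ln2\sim\frac q{q-1}\,\frac{(1-\gamma)^2C_\gamma}{2b\nu^2}\,N^\gamma(\ln N)^2 . \tag{21}
$$

In both cases the 4-symbol spectrum equals $\ln2$ for all $q>1$, although it exceeds $\ln2$ at $q=1$. Neither (20) nor (21) depends on the threshold $c$, or on how many classes of magnitudes are used. By Theorem 2, the first inequality in (3), which was checked on data in [2], is asymptotically an equality for the magnitude sequence.

If the volatility has a finite correlation length, as in the multifractal random walk [14], then $f$ is bounded. Theorem 1(a) applies, and there is no jump.

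## Comparing companies and Markov models

The non-Markovian behaviour reported in [2] holds in a strong form. *Whenever $\mu$ has no bounded density, the symbol sequence is not generated by any hidden Markov model with finitely many states.* In particular, it is not a Markov chain of any finite order.

To prove this, note that $Z_N=\sum_wp(w)^2$ is the probability that two independent copies agree on their first $N$ symbols. For a hidden Markov model this is the survival probability of a finite Markov chain on pairs of states, killed at the first disagreement. Such a probability either has a positive limit or decays exponentially.

Theorem 1(b) excludes exponential decay. To exclude a positive limit, let $\pi_j(x)$ be the probability that $x$ generates the symbol $j$. By Jensen's inequality,

$$
Z_N\le\mathbb E\prod_{n=1}^N\sum_j\pi_j(X_n)^2 .
$$

The function $\sum_j\pi_j(x)^2$ is continuous and less than $1$. By recurrence, almost every path of $X$ returns infinitely often to some bounded interval. Hence $Z_N\to0$.

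There is also a consequence for the Rényi difference matrix of [2], which integrates a power of $|K_i(q)-K_j(q)|$ over $q$. Suppose that two companies both have volatility with long memory. By Theorem 1(b) and bounded convergence, the whole range $q>1$ contributes zero to their 4-symbol distance as $N\to\infty$, whatever their sectors. What distinguishes them in this range is the subextensive term. For Gaussian innovations, (20) shows that its leading order measures exactly two numbers: the exponent $\gamma$ and the amplitude $b/\sigma^2$ of the correlation function of log volatility.

## Conclusions and outlook

For symbols driven by a Gaussian process, the Rényi spectrum collapses above $q=1$ exactly when the power spectrum is unbounded. With power-law memory, the smooth curves obtained at finite $N$ develop a jump, whose width is $N^{\gamma-1}$ and whose shape is given by (17). Above the jump, the block entropies follow the explicit law (15).

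These statements are asymptotic, and words of length $8$ cannot be expected to display them. We have not computed $K(q)$ at fixed $q<1$, or proved that the limit exists there. For bounded spectra we have given uniform bounds rather than a formula. Models with leverage, in which innovations and future volatility are correlated, are not covered and would be a natural next case.
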